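\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\gen}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathfrak J}
\newcommand{\dd}{\mathbf d}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\refsec}[1]{\S\ref{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Diffusions preserving an arbitrary measure]{A Complete Recipe for Diffusions Preserving an Arbitrary Measure}
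\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete recipe for measure-preserving diffusions writes the Fokker--Planck current as the curl of an antisymmetric potential, up to a topological obstruction. Barp, Takao, Betancourt, Arnaudon and Girolami proved it on every manifold, for smooth coefficients and a smooth positive target. We show that it needs no regularity. For every Radon measure, and every diffusion operator with locally integrable coefficients that preserves it, the current has a locally integrable potential, up to the same obstruction. The target may be singular and the noise degenerate. On $\R^n$ we bound the $L^1$ norm of the potential by $C\sqrt n\int|x||b|\diff P$, where $b$ is the drift, and we show that the factor $\sqrt n$ is optimal even for a Gaussian target. These are endpoint results, which fail for indefinite second-order operators by Ornstein's non-inequality. The proofs exploit the positivity of the noise through the construction of monotone vector fields with prescribed bounded curl.
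\end{abstract}

\maketitle

\section{Introduction}

Langevin samplers, thermostats and Stein operators are all built from a generator that leaves a given measure $P$ invariant, so it is useful to have a parametrisation of all such generators. On $\R^n$, Ma, Chen and Fox \cite{MCF} showed, under an integrability assumption, that $\gen=a^{ij}\partial_i\partial_j+b^i\partial_i$ preserves a smooth positive density $\rho$ exactly when
\begin{equation}\label{eq:MCF}
b\rho=\nabla\cdot\big((a+\A)\rho\big)
\end{equation}
for an antisymmetric matrix field $\A$. Barp, Takao, Betancourt, Arnaudon and Girolami \cite[\S3]{BTBAG} removed that assumption and extended the recipe to every manifold. Their completeness theorem says that a smooth diffusion $\mathrm dZ_t=X\diff t+Y_i\circ\mathrm dW^i_t$ preserves a smooth positive measure $P$ if and only if
\begin{equation}\label{eq:smooth}
X-\tfrac12\dv_P(Y_i)Y_i=\curl_P(\A)+P^\sharp(\gamma).
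\end{equation}
Here $\A$ is a bi-vector field, $\gamma$ is a closed twisted $(n-1)$-form, $P^\flat$ is contraction with $P$, $P^\sharp$ is its inverse, and $\curl_P=P^\sharp\circ\dd\circ P^\flat$.

This theorem leaves two kinds of question open.
\begin{description}
\item[Theoretical] The equation $\gen^*P=0$ makes sense for any Radon measure $P$, as soon as $a$ and $b$ are locally $P$-integrable. The current is then only a distribution, and the usual formulas for its potential are singular integrals of the measure $aP$. They do not tell us whether the potential can be chosen to be a function, or even a measure.
\item[Practical] Constrained and degenerate dynamics have singular invariant measures. Coefficients obtained by conditioning a larger system are in general only measurable. Even for smooth data, the recipe does not say how large a potential is needed to represent a given diffusion.
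\end{description}

\subsection*{Main Contributions and Structure of the Paper}
We prove that the recipe is complete in the full generality in which the stationary equation is defined. For any Radon measure $P$ on any manifold, a diffusion operator with locally $P$-integrable coefficients satisfies $\gen^*P=0$ if and only if its current has the form
\begin{equation}\label{eq:intro}
\J=\underbrace{\dd\beta}_{\beta\text{ locally integrable}}+\underbrace{\gamma}_{\text{smooth and closed}}
\end{equation}
(Theorem \ref{thm:main}). If $P$ dominates the Lebesgue measure of the charts, for instance if it has an almost everywhere positive density, then $\beta=P^\flat(\A)$ with $\A\in L^1_{\rm loc}(P)$, and \eqref{eq:intro} is the weak form of \eqref{eq:smooth}.

On $\R^n$ the result is quantitative. When $\tr a+|x||b|$ is $P$-integrable, there is an antisymmetric matrix field $Q$ with
\[
bP=\nabla\cdot(aP+Q\diff x),\qquad \int\|Q\|_*\diff x\le C\sqrt n\int|x||b|\diff P,
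\]
where $\|\cdot\|_*$ is the trace norm and $C$ is an absolute constant (Theorem \ref{thm:euclid}). The factor $\sqrt n$ cannot be improved, even if the trace norm is replaced by the operator norm (Theorem \ref{thm:lower}).

In \refsec{sec:current} we define the current and reduce the existence of a potential to a continuity property. The main tool, a gauge in which a one-form with bounded exterior derivative becomes monotone, is described in \refsec{sec:gauge}. We deduce completeness in \refsec{sec:complete} and give the Euclidean bounds in \refsec{sec:euclid}. The examples of \refsec{sec:examples} show that the sign condition on the noise is needed and that the exponent $1$ cannot be raised. Earlier work is discussed in \refsec{sec:history}, and the longer proofs are in the appendix.

\subsection*{Notation}
Throughout, $\M$ is a second countable smooth $n$-manifold without boundary. It need not be compact, connected or orientable. Twisted forms take values in the orientation bundle, and $H^k_{dR}(\M)$ is their de Rham cohomology \cite[\S7]{BT}.

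For a real $n\times n$ matrix $F$ we write $F^s$ and $F^a$ for its symmetric and antisymmetric parts, $\|F\|$ and $\|F\|_*$ for its operator and trace norms, and $\sigma_k(F)$ for the sum of its principal $k\times k$ minors, with $\sigma_0=1$. We set $F:G=\tr(F^\top G)$ and $(\nabla\cdot F)_i=\partial_jF_{ij}$. The set of positive semi-definite matrices of trace one is $\mathcal D$. In a chart, one-forms are identified with vector fields, and
\[
\nabla\phi=(\partial_j\phi_i)_{ij},\qquad E\phi=(\nabla\phi)^s,\qquad W\phi=(\nabla\phi)^a .
\]
Periodic means periodic with respect to $(R\mathbb Z)^n$ for some $R>0$.

\subsection*{Diffusions with Measurable Coefficients}
Let $P$ be a non-negative Radon measure on $\M$. A \textbf{diffusion operator} on $(\M,P)$ is an operator which in every chart reads
\[
\gen f=a:D^2f+b\cdot\nabla f,\qquad a=a^\top\ge0,\qquad a,b\in L^1_{\rm loc}(P).
\]
As in \cite{BTBAG}, we say that $\gen$ \textbf{preserves} $P$ if $\gen^*P=0$, that is, if $\int\gen f\diff P=0$ for all $f\in C_c^\infty(\M)$. This holds whenever a solution of the martingale problem for $\gen$ has all its time marginals equal to $P$. The converse can fail because of explosion. It is true for a probability measure on $\R^n$ with $a,b\in L^1(P)$, by the superposition principle \cite[Theorem 2.5]{Trevisan}.

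\section{The Fokker--Planck Current of an Arbitrary Measure}\label{sec:current}

For a one-form $\phi=f\,\dd g$, the expression $a:\nabla\phi+b\cdot\phi$ equals $\frac12(\gen(fg)+f\gen g-g\gen f)$. By linearity it is independent of the chart for every one-form. We may therefore define the \textbf{Fokker--Planck current} on smooth compactly supported one-forms by
\begin{equation}\label{eq:current}
\J(\phi)=\int\big(a:\nabla\phi+b\cdot\phi\big)\diff P .
\end{equation}
In the smooth setting of \eqref{eq:smooth}, integration by parts gives
\[
\J(\phi)=\int\phi\big(X-\tfrac12\dv_P(Y_i)Y_i\big)\diff P,
\]
so this is the current of \cite{BTBAG} with the opposite sign.

Since $\J(\dd f)=\int\gen f\diff P$, preservation of $P$ is the same as gauge invariance of the current:
\begin{equation}\label{eq:gauge}
\gen^*P=0\quad\iff\quad\J(\phi+\dd u)=\J(\phi)\ \text{ for all }u\in C_c^\infty(\M).
\end{equation}

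In a chart, a twisted $(n-2)$-form $\beta$ corresponds to an antisymmetric matrix field $Q$ through $\dd\phi\wedge\beta=-Q:W\phi\diff x$. The identity $\J(\phi)=\int\dd\phi\wedge\beta$ then means that $bP=\nabla\cdot(aP+Q\diff x)$, which is \eqref{eq:MCF} with $Q=\A\rho$. We call such a $Q$ a \textbf{potential}.

Potentials will be obtained by duality. On $C_c^\infty(\R^n;\R^n)$ consider the seminorms
\[
N_0(\phi)=\sup\|W\phi\|,\qquad N_1(\phi)=\max\{\sup|\phi|,\,N_0(\phi)\}.
\]
For a linear functional $T$, let $N_i^*(T)$ be the least constant such that $|T(\phi)|\le N_i^*(T)N_i(\phi)$ for all $\phi$. Put $T_\varepsilon(\phi)=T(\phi*\omega_\varepsilon)$, where $\omega_\varepsilon$ is a standard mollifier. The next lemma is a version of the representation of flat chains by integrable fields \cite[4.1.18]{Federer} (proved in \refsec{app:rep}).

\begin{lemma}\label{lem:rep}
Let $i\in\{0,1\}$. Suppose that $N_i^*(T)<\infty$ and that $N_i^*(T-T_\varepsilon)\to0$ as $\varepsilon\to0$. Then there are a vector field $V$, with $V=0$ if $i=0$, and an antisymmetric matrix field $Q$ such that
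\[
T(\phi)=\int(V\cdot\phi-Q:W\phi)\diff x,\qquad\int(|V|+\|Q\|_*)\diff x\le2N_i^*(T).
\]
\end{lemma}

The difficulty is that \eqref{eq:current} involves $E\phi$, while we only control $W\phi$. There is in general no gauge in which $W\phi$ controls $E\phi$ uniformly. However, $a$ is positive semi-definite, so a lower bound on $E\phi$ already gives a lower bound on $\J(\phi)$. An upper bound follows by choosing another gauge for $-\phi$.

\section{Monotone Gauges and Hermite Polynomials}\label{sec:gauge}

We look for $u$ such that $E\phi+D^2u$ is bounded below. We shall find it by solving a nonlinear equation whose ergodic constant can be identified by integration. For this we need a substitute for the least eigenvalue of $F^s$ that is concave in $F^s$ and is also a root of a linear combination of minors of $F$.

We obtain one by running the backward heat flow on the characteristic polynomial. For $t\ge0$ set
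\[
p_t(F;s)=e^{-t\partial_s^2/2}\det(F-sI)=\sum_{0\le k\le n/2}(-t)^k(2k-1)!!\,\sigma_{n-2k}(F-sI),
\]
and write $p=p_1$. Then $(-1)^np(0;s)$ is the probabilists' Hermite polynomial of degree $n$. We denote its largest zero by $h_n$. Its zeros are the eigenvalues of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$, so $h_n<2\sqrt n$.

The following lemma combines theorems of de Bruijn and G\aa rding (see \refsec{app:Lambda}).

\begin{lemma}\label{lem:Lambda}
If $\|F^a\|\le1$, all roots of $p(F;\cdot)$ are real. Let $\Lambda(F)$ be the least of them. For symmetric $g$ and antisymmetric $W$ with $\|W\|\le1$, the following hold.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item The function $g\mapsto\Lambda(g+W)$ is concave and non-decreasing, and $\Lambda(g+W+sI)=\Lambda(g+W)+s$. In particular it is $1$-Lipschitz.
\item $\Lambda(g+W)\le\lambda_{\min}(g)$ and $\Lambda(g+W)\le\Lambda(g)+h_n\|W\|^2$.
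\item For each $\tau<1$, the function $W\mapsto\Lambda(g+W)$ has a modulus of continuity on $\{\|W\|\le\tau\}$ that is independent of $g$.
\end{enumerate}
\end{lemma}

The key fact is that a periodic perturbation of a constant matrix can be re-gauged with arbitrarily small loss in $\Lambda$ (proved in \refsec{app:corrector}).

\begin{proposition}\label{prop:corrector}
Let $\phi$ be a smooth periodic vector field with $\sup\|W\phi\|<1$, let $g$ be a symmetric matrix, and let $\varepsilon>0$. There is a smooth function $u$, with the same period, such that
\[
\Lambda(g+\nabla\phi+D^2u)\ge\Lambda(g)-\varepsilon\quad\text{everywhere.}
\]
\end{proposition}

Taking $g=0$, and using Lemma \ref{lem:Lambda}(ii) and $\Lambda(0)=-h_n$, we get the gauge we wanted.

\begin{corollary}[Monotone gauge]\label{cor:gauge}
For $\phi$ as above, there is a smooth periodic $u$ with $E\phi+D^2u\ge-2\sqrt n\,I$.
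\end{corollary}

In other words, $\phi+\nabla u+2\sqrt n\,x$ is a monotone vector field with the same curl as $\phi$.

The size of $u$ is controlled as follows. If $|\phi|\le m$ and $E\phi+D^2u\ge-KI$ on $\R^n$, then $t\mapsto(\phi+\nabla u)(x+ty)\cdot y+Kt|y|^2$ is non-decreasing. Integrating over $[0,1]$ gives
\begin{equation}\label{eq:support}
u(x+y)\ge u(x)+\nabla u(x)\cdot y-2m|y|-\tfrac K2|y|^2 .
\end{equation}
If $u$ has period $R$, the choice $y=\pm Re_i$ yields
\begin{equation}\label{eq:lip}
|\partial_iu|\le2m+KR/2 .
\end{equation}

Corollary \ref{cor:gauge} is enough to produce potentials that are measures. To produce functions, we also need $u$ to be small when $\phi$ is small. Let
\[
\mathcal K=\{g\text{ symmetric}:\Lambda(g)\ge0\}.
\]
This is a closed convex set of positive semi-definite matrices, and it contains $h_nI$. We call $g\in\mathcal K$ \textbf{supported} if it minimises $\alpha:g$ over $\mathcal K$ for some positive definite matrix $\alpha$. The next lemma is proved in \refsec{app:small}.

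\begin{lemma}\label{lem:small}
Let $g\in\mathcal K$ be supported and let $\tau<1$. Let $\phi_k$ be smooth vector fields with a common period, such that $\|W\phi_k\|\le\tau$ and $\phi_k\to0$ uniformly. Then there are smooth periodic functions $u_k$ with
\[
\Lambda(g+\nabla\phi_k+D^2u_k)\ge-1/k,\qquad u_k\to0\ \text{ in }C^1 .
\]
\end{lemma}

\section{Local and Global Completeness for Arbitrary Targets}\label{sec:complete}

We apply Lemma \ref{lem:small} with matrices $g$ adapted to the local direction of the noise. This gives the following continuity property of the current (see \refsec{app:weak}).

\begin{proposition}\label{prop:weak}
Let $\gen$ be a diffusion operator preserving a Radon measure $P$ on an open set $U\subset\R^n$. Let $\phi_k$ be smooth and supported in a fixed compact subset of $U$. If $N_1(\phi_k)$ is bounded and $\phi_k\to0$ in the sense of distributions, then $\J(\phi_k)\to0$.
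\end{proposition}

We can now prove the main result.

\begin{theorem}[Completeness for arbitrary measures]\label{thm:main}
Let $P$ be any Radon measure on $\M$, and let $\gen$ be a diffusion operator on $(\M,P)$. Then $\gen$ preserves $P$ if and only if there are a twisted $(n-2)$-form $\beta$ with locally Lebesgue integrable coefficients and a smooth closed twisted $(n-1)$-form $\gamma$ such that
\begin{equation}\label{eq:main}
\J(\phi)=\int_\M\dd\phi\wedge\beta+\int_\M\phi\wedge\gamma
\end{equation}
for every smooth compactly supported one-form $\phi$. Moreover:
\begin{enumerate}[label=\textbf{(\roman*)}]
\item The class of $\gamma$ in $H^{n-1}_{dR}(\M)$ is determined by $(\gen,P)$, and any smooth representative of it may be used. In particular one can take $\gamma=0$ when this group is trivial.
\item If every $P$-null set is Lebesgue null in the charts, then the first term in \eqref{eq:main} equals $\int\langle\dd\phi,\A\rangle\diff P$ for a bi-vector field $\A\in L^1_{\rm loc}(P)$.
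\end{enumerate}
\end{theorem}

For $n=1$ it is understood that $\beta=0$.

\begin{proof}
The right-hand side of \eqref{eq:main} vanishes for $\phi=\dd f$ with $f\in C_c^\infty(\M)$, so \eqref{eq:main} implies $\gen^*P=0$.

Conversely, assume $\gen^*P=0$. Let $U$ be a chart and $\chi\in C_c^\infty(U)$, and define $T(\phi)=\J(\chi\phi)$ for $\phi\in C_c^\infty(\R^n;\R^n)$. Note that $N_1(\chi\phi)\le C_\chi N_1(\phi)$. By Proposition \ref{prop:weak}, $N_1(\phi_k)\to0$ implies $T(\phi_k)\to0$, so $N_1^*(T)<\infty$. If $N_1(\psi_k)\le1$ and $\varepsilon_k\to0$, the proposition also applies to $\chi(\psi_k-\psi_k*\omega_{\varepsilon_k})$. Hence $N_1^*(T-T_\varepsilon)\to0$, and Lemma \ref{lem:rep} represents $T$ by integrable fields $V$ and $Q$. We may take these compactly supported in $U$, because $T(\phi)=T(\chi'\phi)$ for any cut-off $\chi'$ equal to one on $\supp\chi$.

Summing over a locally finite partition of unity, we obtain
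\[
\J(\phi)=\int\dd\phi\wedge\beta_0+\int\phi\wedge\gamma_0
\]
for locally integrable twisted forms $\beta_0$ and $\gamma_0$. By \eqref{eq:gauge}, $\gamma_0$ is closed in the sense of distributions.

It remains to replace $\gamma_0$ by a smooth form. Consider the sheaves of twisted forms that are locally integrable together with their exterior derivatives. They are modules over $C^\infty$, and hence fine. They satisfy the Poincar\'e lemma: on a ball there is a homotopy operator for $\dd$ with kernel bounded by $C|x-y|^{1-n}$ \cite[\S4]{IL}, and such an operator is bounded on $L^1$. They therefore form a fine resolution of the sheaf of locally constant sections of the orientation bundle, as do the smooth twisted forms. By the abstract de Rham theorem \cite[Ch.~5]{Warner}, the inclusion of the smooth complex induces an isomorphism in cohomology.

Thus $\gamma_0=\gamma+\dd\beta_1$, with $\gamma$ smooth and closed and $\beta_1$ locally integrable. Since $\int\phi\wedge\dd\beta_1=\int\dd\phi\wedge\beta_1$, we have \eqref{eq:main} with $\beta=\beta_0+\beta_1$. In the same way we may add any smooth exact form to $\gamma$.

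For closed $\phi$ we have $\int\phi\wedge\gamma=\J(\phi)$, and this determines the class of $\gamma$ by Poincar\'e duality. For (ii), fix a smooth positive measure $\mu$, write $\beta=\mu^\flat(Q)$, and put $\A=\frac{\mathrm d\mu}{\mathrm dP}\,Q$.
\end{proof}

\begin{remark}
The statement involves no metric and no reference measure, since local integrability of a form does not depend on the chart. If the data are smooth, then $\J-\gamma$ is a smooth form, and the isomorphism above shows that $\beta$ can be taken smooth. For positive $P$ this gives back \eqref{eq:smooth}.
\end{remark}

\section{The Euclidean Recipe and Its Dependence on the Dimension}\label{sec:euclid}

On $\R^n$, Corollary \ref{cor:gauge} can be localised to dyadic annuli at a cost that does not depend on $n$. This gives a global bound in which no derivative of the target or of the coefficients appears (proved in \refsec{app:euclid}).

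\begin{theorem}\label{thm:euclid}
There is an absolute constant $C$ with the following property. Let $\gen$ be a diffusion operator preserving a Radon measure $P$ on $\R^n$, with $\int(\tr a+|x||b|)\diff P<\infty$. Then there is an antisymmetric matrix field $Q$ such that
\[
bP=\nabla\cdot(aP+Q\diff x),\qquad\int\|Q\|_*\diff x\le C\sqrt n\int|x||b|\diff P .
\]
In particular, if $P=\rho\diff x$ with $\rho>0$ almost everywhere, then \eqref{eq:MCF} holds with $\int\|\A\|_*\diff P\le C\sqrt n\int|x||b|\diff P$.
\end{theorem}

The dependence on $n$ is optimal, already for the Ornstein--Uhlenbeck drift (see \refsec{app:lower}).

\begin{theorem}\label{thm:lower}
Let $n\ge2$, let $P$ be the standard Gaussian measure on $\R^n$, and let $b(x)=-x$. There is a smooth positive definite $a$, equal to $I$ outside a compact set, such that $\gen$ preserves $P$ and every potential $Q$ satisfies
\[
\int\|Q\|\diff x\ge\frac{\sqrt n}3\int|x||b|\diff P .
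\]
\end{theorem}

Every Schatten norm lies between $\|\cdot\|$ and $\|\cdot\|_*$. The best constant in Theorem \ref{thm:euclid} therefore has order $\sqrt n$ for each of these norms.

\section{Sharpness of the Recipe}\label{sec:examples}

In the first two examples we use that a divergence-free antisymmetric matrix field on $\R^2$ is constant, so that planar potentials are unique up to a constant.

\begin{example}[The condition $a\ge0$ is needed]
Korn's inequality fails in $L^1$ \cite{Ornstein,CFM}. By the closed graph theorem, there is a compactly supported $w\in L^1(\R^2;\R^2)$ such that $Ew$ is integrable but $Ww$ is not a measure. Put $S=\cof(Ew)$. The cofactor map is linear in the plane and $\nabla\cdot\cof\nabla w=0$, so $\nabla\cdot(S+\cof(Ww))=0$, with $\cof(Ww)$ antisymmetric. Take
\[
P=(1+\|S\|)\diff x,\qquad a=S/(1+\|S\|),\qquad b=0.
\]
Then $a$ is bounded and symmetric, and $\gen^*P=0$. Every potential differs from $\cof(Ww)$ by a constant, so none is a measure.
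\end{example}

\begin{example}[Potentials relative to $P$]
Let $q\in C_c^\infty(\R^2)$ equal $1$ on $\{|x|<1\}$ and $0$ on $\{|x|>2\}$. Let $\rho\ge0$ be smooth, and positive on $\{1\le|x|\le2\}$. The smooth flow with $a=0$ and $b=(\partial_2q,-\partial_1q)/\rho$ preserves $P=\rho\diff x$, and its potentials are $Q_{12}=q+c$. Each of them is a non-zero constant on at least one of the regions $\{|x|<1\}$ and $\{|x|>2\}$.

Suppose that the zero set of $\rho$ is nowhere dense and meets both regions in positive measure. Then $P$ has a smooth density and full support, but no potential has the form $\A\rho$. So the hypothesis of Theorem \ref{thm:main}(ii) cannot be replaced by full support.

Suppose instead that $\rho$ vanishes at exactly one point of each region, to infinite order. Then (ii) applies, but $\A=Q/\rho$ is not in $L^r_{\rm loc}(P)$ for any $r>1$.
\end{example}

\begin{example}[No higher Lebesgue integrability]
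Let $n\ge3$, write $x=(x_1,x_2,y)$, and let $P$ be the area measure of the plane $\{y=0\}$. Take $b=0$ and
\[
a=e_1\otimes e_1+e_2\otimes e_2+w(x_2)(e_1\otimes e_2+e_2\otimes e_1),\qquad w(t)=\sum_{k\ge1}\frac{\cos(2^kt)}{2k^2}.
\]
Then $a\ge0$ and $\gen^*P=0$. Choose $\chi\in C_c^\infty(\R^2)$ such that the $2\pi$-periodisation of $\int\chi\diff x_1$ is $1$, and $\chi_0\in C_c^\infty(\R^{n-2})$ with $\chi_0(0)=1$. The fields
\[
\phi_k=2^{-k}\sin(2^kx_2)\,\chi(x_1,x_2)\,\chi_0(2^ky)\,e_1
\]
satisfy $\J(\phi_k)=\pi/(2k^2)+O(2^{-k})$. Their gradients are uniformly bounded and are supported in sets of volume $O(2^{-k(n-2)})$. A potential in $L^r_{\rm loc}(\mathrm dx)$ with $r>1$ would make $\J(\phi_k)$ exponentially small, by H\"older's inequality. Hence there is no such potential.
\end{example}

\section{A Brief History of Fokker--Planck Potentials}\label{sec:history}

Antisymmetric potentials for the stationary current go back at least to Graham \cite{Graham}, and we refer to \cite{BTBAG} for the smooth theory. In homogenisation, Avellaneda and Lin \cite{AL} used the same potentials to put non-divergence operators in divergence form; see \cite{HM} for a recent instance.

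For less regular data, Da Costa and Pavliotis \cite{DP} split the drift into a reversible and a divergence-free part, assuming locally Lipschitz coefficients and a density $\rho$ with $\nabla\cdot(a\rho)\in L^1_{\rm loc}$. Lee and Trutnau \cite{LT} study such decompositions for non-degenerate noise and Sobolev densities. In these works the current is a locally integrable vector field, which it need not be in Theorem \ref{thm:main}. The general theory of the equation $\gen^*P=0$ is presented in \cite{BKRS}.

Two weaker forms of Theorem \ref{thm:main} follow from classical results. De Rham's theorem for currents gives a potential that is a distribution. Calder\'on--Zygmund theory gives a locally integrable one if $aP$ has a density in $L^r_{\rm loc}$ for some $r>1$.

At the endpoint, the closest work we know of concerns the plane with $b=0$. There $aP$ is locally the cofactor matrix of $Ew$ for a monotone map $w$, and the potential is a multiple of the curl of $w$. It is a measure by the results of Alberti and Ambrosio \cite{AA} on monotone maps. Zhang and Zheng \cite[\S3]{ZZ} use the area formula to show that this curl is locally square integrable, in their study of defect measures for the Navier--Stokes equations. That argument is specific to two dimensions. We are not aware of an endpoint result for $n\ge3$, or of earlier bounds on the dependence on $n$.

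Several ideas in the proofs come from elsewhere. Positivity is known to compensate for a failure of $L^1$ estimates in the work of Serre \cite{Serre} and of Guerra, Rai\c t\u a and Schrecker \cite{GRS}, who also argue by duality with nonlinear elliptic equations. Combining such an equation with an integral identity was suggested by Popovici's positivity criterion in complex geometry \cite{Popovici}. Controlling an extreme root by applying differential operators to a characteristic polynomial is in the spirit of Marcus, Spielman and Srivastava \cite{MSS}. The vanishing discount and Perron arguments of \refsec{app:corrector} are standard for viscosity solutions \cite{Evans,CIL}. The inversion in \refsec{app:small} is Minty's device, as used in \cite{AA}. The construction in \refsec{app:lower} follows the laminate method of Conti, Faraco and Maggi \cite{CFM}.

\section{Conclusion}

The description of measure-preserving diffusions by a potential and a cohomology class holds for every Radon measure and all locally integrable coefficients. In the smooth case it is a consequence of topology alone. In general it also depends on the positivity of the noise. On $\R^n$ the potential is controlled by the drift, with a factor of optimal order $\sqrt n$. We have not determined the best absolute constant in Theorem \ref{thm:euclid}. Our potentials are obtained by duality, and an explicit construction would be of interest for numerical work.

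\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:rep}}\label{app:rep}

On antisymmetric matrices, the trace norm is dual to the operator norm. The Hahn--Banach and Riesz theorems therefore give the stated representation with measures in place of $V\diff x$ and $Q\diff x$, of total mass at most $N_i^*(T)$. Mollifying these measures represents $T_\varepsilon$ by integrable fields with the same bound.

Choose $\varepsilon$ so that $T'=T-T_\varepsilon$ satisfies $N_i^*(T')\le\frac12N_i^*(T)$. Mollifications commute and do not increase $N_i^*$, so $T'$ again satisfies the hypotheses of the lemma. Iterate, and sum the resulting geometric series in $L^1$. \qed

\subsection{Derivation of the Properties of the Least Root}\label{app:Lambda}

We use two classical theorems.
\begin{itemize}
\item \emph{De Bruijn} \cite{deBruijn}. If the roots of a real polynomial $q$ satisfy $|\operatorname{Im}s|^2\le t$, then those of $q(s+i\varepsilon)+q(s-i\varepsilon)$ satisfy $|\operatorname{Im}s|^2\le\max\{t-\varepsilon^2,0\}$.
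\item \emph{G\aa rding} \cite{Garding}. Let $\pi$ be a real homogeneous polynomial with $\pi(e)\ne0$, such that $s\mapsto\pi(z-se)$ has only real roots for every real $z$. Then the least root is a concave and positively homogeneous function of $z$. In particular it is superadditive.
\end{itemize}

An eigenvalue of $F$ has the form $\bar z^\top Fz$ with $z$ a complex unit vector, so its imaginary part is at most $\|F^a\|$ in modulus. Let $t\ge\|F^a\|^2$, and apply de Bruijn's theorem $N$ times with $\varepsilon^2=t/N$. On polynomials, $\cos(\varepsilon\partial_s)^N$ converges to $e^{-t\partial_s^2/2}$ as $N\to\infty$. Hence $p_t(F;\cdot)$ has only real roots. Let $\Lambda_t(F)$ be the least of them.

Fix antisymmetric matrices $W$ and $V$ with $\|W\|\le\tau$ and $\|V\|\le\delta$. For symmetric $g$ and real $r_1,r_2,r_3$ put
\[
F=g+r_1W+r_2V,\qquad t=(\tau+\delta)(\tau r_1^2+\delta r_2^2)+r_3^2 .
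\]
By the Cauchy--Schwarz inequality, $\|F^a\|^2\le t$. The polynomial $p_t(F;0)$ is homogeneous of degree $n$ in $(g,r_1,r_2,r_3)$, and G\aa rding's theorem applies to it with $e=(I,0,0,0)$. So
\[
\ell(g,r_1,r_2,r_3)=\Lambda_t(F)
\]
is concave and superadditive. It is even in $r_3$. By transposition it is also even in the pair $(r_1,r_2)$. Finally,
\[
\ell(g,0,0,0)=\lambda_{\min}(g),\qquad\ell(0,0,0,r_3)=-h_n|r_3| .
\]

For (i) and (ii), take $V=0$, $\delta=0$, $\tau=\|W\|$ and $r=\sqrt{1-\tau^2}$. Then $\Lambda(g+W)=\ell(g,1,0,r)$. This is concave in $g$, and superadditivity gives $\Lambda(g+g'+W)\ge\Lambda(g+W)+\lambda_{\min}(g')$. The effect of adding $sI$ is clear from the definition, so (i) holds. By evenness and concavity,
\[
\Lambda(g+W)\le\ell(g,0,0,r)\le\ell(g,0,0,0)=\lambda_{\min}(g).
\]
By superadditivity, $\Lambda(g)=\ell(g,0,0,1)\ge\ell(g,0,0,r)-h_n(1-r)$. Since $1-r\le\tau^2$, this proves (ii).

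For (iii), let $\|W\|,\|W'\|\le\tau$, put $V=W'-W$, and assume $\delta=\|V\|\le1-\tau$. Define $r,r'\ge0$ by $r^2=1-\tau(\tau+\delta)$ and $r'^2=1-(\tau+\delta)^2$. Then
\begin{align*}
\Lambda(g+W')-\Lambda(g+W)&=\ell(g,1,1,r')-\ell(g,1,0,r)\\
&\ge\ell(0,0,1,r'-r)=\Lambda_t(V),
\end{align*}
where $t=(\tau+\delta)\delta+(r-r')^2\le2\delta$. As $\delta\to0$, the polynomial $p_t(V;s)$ tends to $(-s)^n$, so $\Lambda_t(V)\to0$ at a rate depending only on $\delta$ and $n$. Exchanging $W$ and $W'$ completes the proof of Lemma \ref{lem:Lambda}. \qed

\subsection{Proof of Proposition \ref{prop:corrector}}\label{app:corrector}

For symmetric $M$ put $H(x,M)=\Lambda(g+\nabla\phi(x)+M)$, and let $B=1+\max_x|H(x,0)|$. We use two parameters $\delta,\lambda\in(0,1]$. Constants denoted by $C$ may depend on $n$, $g$, $\phi$ and the period, but not on $\delta$ or $\lambda$.

\emph{Step 1: smoothing in $x$.} By Lemma \ref{lem:Lambda}(i), the supergradients of the concave function $H(x,\cdot)$ lie in $\mathcal D$. Hence
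\[
H(x,M)=\min_{\alpha\in\mathcal D}\{\alpha:M+f(x,\alpha)\},\qquad f(x,\alpha)=\sup_M\{H(x,M)-\alpha:M\}.
\]
Part (ii) of the lemma gives $H(x,0)\le f(x,\alpha)\le\alpha:(g+E\phi(x))$, so $f$ is bounded. By parts (i) and (iii), the functions $f(\cdot,\alpha)$ are equicontinuous. Mollify them in $x$ at a common small scale, obtaining $\tilde f$ with $|\tilde f-f|\le\delta$, and set
\[
\tilde H(x,M)=\inf_{\alpha\in\mathcal D}\{\alpha:M+\tilde f(x,\alpha)\}.
\]
Then $|\tilde H-H|\le\delta$, and $\tilde H$ is continuous, and concave and non-decreasing in $M$. The second derivatives of $\tilde f(\cdot,\alpha)$ are bounded uniformly in $\alpha$, so
\begin{equation}\label{eq:semiconcave}
\tilde H\big(x,\tfrac12(M_++M_-)\big)\ge\tfrac12\tilde H(x+y,M_+)+\tfrac12\tilde H(x-y,M_-)-C_\delta|y|^2 .
\end{equation}

\emph{Step 2: the largest subsolution.} Let $\mathcal U$ be the set of smooth periodic $w$ such that
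\begin{equation}\label{eq:sub}
\tilde H(x,D^2w)\ge\lambda w .
\end{equation}
It contains the constant $-B/\lambda$. Evaluating at a maximum point shows that $\lambda w\le B$ for all $w\in\mathcal U$. So $v=\sup\mathcal U$ satisfies $|\lambda v|\le B$.

For $\eta>0$, let $\vartheta$ be a smooth convex function with $\vartheta(s)=|s|$ for $|s|\ge\eta$, and put
\[
m_\eta(w_1,w_2)=\tfrac12\big(w_1+w_2+\vartheta(w_1-w_2)\big)-2\eta .
\]
This is within $2\eta$ of $\max\{w_1,w_2\}$. With $\theta=\frac12(1+\vartheta'(w_1-w_2))\in[0,1]$, we have
\[
D^2m_\eta\ge\theta D^2w_1+(1-\theta)D^2w_2,\qquad m_\eta\le\theta w_1+(1-\theta)w_2.
\]
Hence $m_\eta(w_1,w_2)$ satisfies \eqref{eq:sub} wherever both $w_1$ and $w_2$ do.

It follows that the maximum of $-B/\lambda$ and finitely many members of $\mathcal U$ is a uniform limit of members $w$ with $\lambda w\ge-B-1$. Such $w$ satisfy $D^2w\ge-CI$ by Lemma \ref{lem:Lambda}(ii), and so they are $C$-Lipschitz by \eqref{eq:lip} with $m=0$. Therefore $v$ is $C$-Lipschitz and is the uniform limit of a sequence $w_k\in\mathcal U$ of this kind. In particular $v$ is semiconvex.

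By \eqref{eq:semiconcave}, the function $\frac12w_k(\cdot+y)+\frac12w_k(\cdot-y)-C_\delta|y|^2/\lambda$ belongs to $\mathcal U$, so it is at most $v$. Letting $k\to\infty$ shows that $v$ is also semiconcave. Thus $v\in C^{1,1}$.

\emph{Step 3: the equation.} We claim that $\tilde H(x_0,D^2v(x_0))=\lambda v(x_0)$ at each point $x_0$ where $\nabla v$ is differentiable, and hence almost everywhere. Let $T$ be the second-order Taylor polynomial of $v$ at $x_0$.

For $\kappa>0$, the functions $w_k-T-\kappa|x-x_0|^2$ have local maxima at points $x_k\to x_0$. At these points $\lambda w_k(x_k)\le\tilde H(x_k,D^2v(x_0)+2\kappa I)$. Letting $k\to\infty$ and then $\kappa\to0$ gives $\lambda v(x_0)\le\tilde H(x_0,D^2v(x_0))$.

Suppose that this inequality is strict, and put $q=T-\kappa|x-x_0|^2+\kappa r^2/2$. If $\kappa$ and then $r$ are small, $q$ satisfies \eqref{eq:sub} on the ball $B_r(x_0)$, and $q<v$ on its boundary. Also $q(x_0)>v(x_0)$. For large $k$ and small $\eta$, consider the periodic function equal to $m_\eta(w_k,q)$ on this ball and to $w_k-2\eta$ outside the ball and its translates. It belongs to $\mathcal U$ and exceeds $v$ at $x_0$. This contradiction proves the claim.

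\emph{Step 4: identifying the constant.} Since $v$ is $C$-Lipschitz, we can choose $\lambda$ so small that $\lambda v$ has oscillation at most $\delta$. Put $c=\min\lambda v$ and $F=g+\nabla(\phi+\nabla v)$. By Step 3,
\[
|\Lambda(F)-c|\le2\delta,\qquad|\Lambda(F)|\le B+1\qquad\text{almost everywhere.}
\]
By Lemma \ref{lem:Lambda}(ii), the matrix $F'=F+(B+1)I$ has positive semi-definite symmetric part, so its principal minors are non-negative. Now $p(F;s)$ is a linear combination of $\sigma_0(F'),\dots,\sigma_n(F')$, with coefficients that are fixed polynomials in $s$. It vanishes at $s=\Lambda(F)$. The mean value theorem therefore gives
\[
|p(F;c)|\le C\delta\sum_{k=0}^n\sigma_k(F').
\]

Minors are null Lagrangians \cite{Dacorogna}: if $\psi$ is Lipschitz and periodic and $F_0$ is a constant matrix, then the mean of any minor of $F_0+\nabla\psi$ is the same minor of $F_0$. Taking means in the last inequality, we obtain $|p(g;c)|\le C\delta$.

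If $c<\Lambda(g)$, then $p(g;c)\ge(\Lambda(g)-c)^n$, because all roots of $p(g;\cdot)$ are real. So in every case $c\ge\Lambda(g)-(C\delta)^{1/n}$. For large $k$, the smooth function $u=w_k$ satisfies $\lambda u\ge c-\delta$, and thus
\[
H(x,D^2u)\ge\Lambda(g)-(C\delta)^{1/n}-2\delta .
\]
It remains to take $\delta$ small. \qed

\subsection{Proof of Lemma \ref{lem:small}}\label{app:small}

Since $\Lambda(g)\ge0$, Proposition \ref{prop:corrector} gives $u_k$ of mean zero such that $v_k=\phi_k+\nabla u_k$ satisfies $\Lambda(g+\nabla v_k)\ge-1/k$. Then $g+Ev_k\ge-I$, and the $v_k$ are uniformly bounded by \eqref{eq:lip}. It suffices to show that every subsequence has a further subsequence along which $v_k\to0$ uniformly.

Put $G=g+2I$ and $\Phi_k(x)=Gx+v_k(x)$. Since $(\nabla\Phi_k)^s\ge I$, the map $\Phi_k$ is an orientation-preserving diffeomorphism of $\R^n$ with a $1$-Lipschitz inverse $X_k$. The maps
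\begin{equation}\label{eq:inverse}
X_k(z)-G^{-1}z=-G^{-1}v_k(X_k(z))
\end{equation}
are uniformly bounded, and are invariant under a fixed lattice of translations. Passing to a subsequence, we may assume that $X_k\to X$ and $u_k\to u$ uniformly on $\R^n$.

The function $\psi(x)=\frac12x\cdot Gx+u(x)$ satisfies $D^2\psi\ge I$ in the sense of distributions, so it is strictly convex. Apply \eqref{eq:support}, with $K=0$, to $\frac12x\cdot Gx+u_k$ at the point $X_k(z)$. In the limit we find $z\in\partial\psi(X(z))$. Thus $X$ is the inverse of $\partial\psi$.

Fix $s<0$. For $k>1/|s|$ we have
\[
p(\nabla\Phi_k;s+2)=p(g+\nabla v_k;s)\ge(|s|-1/k)^n .
\]
Evaluate this at $X_k(z)$ and multiply by $\det\nabla X_k(z)>0$. Since $\sigma_j(F)\det F^{-1}=\sigma_{n-j}(F^{-1})$, the result is a linear inequality between minors of $\nabla X_k$, with constant coefficients that converge as $k\to\infty$. Minors are weak-$*$ continuous along uniformly Lipschitz sequences \cite{Dacorogna}. So there is a null set $Z$ outside which $X$ is differentiable and the limiting inequality holds. We may use the same $Z$ for all rational $s<0$, and then for all $s<0$ by continuity.

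The set $X(Z)$ is null, because $X$ is Lipschitz. By Alexandrov's theorem (see \cite{AA}), $\partial\psi$ is differentiable at almost every $x$. Its derivative is $G+M(x)$, where $M$ is the density of the absolutely continuous part of the measure $D^2u$. If such a point $x$ is not in $X(Z)$, then $z=\nabla\psi(x)\notin Z$ and $\nabla X(z)=(G+M(x))^{-1}$. Dividing the limiting inequality by $\det\nabla X(z)>0$ gives
\[
p(g+M(x);s)\ge|s|^n>0\qquad\text{for all }s<0 .
\]
Hence $g+M(x)\in\mathcal K$ almost everywhere.

Let $\alpha$ be a positive definite matrix such that $g$ minimises $\alpha:g$ over $\mathcal K$. Then $\alpha:M\ge0$ almost everywhere. The singular part of $D^2u$ is positive semi-definite, because $\psi$ is convex. So $\alpha:D^2u$ is a non-negative periodic measure with mean zero, and it must vanish. Since $\alpha$ is positive definite and $u$ has mean zero, it follows that $u=0$. Therefore $X(z)=G^{-1}z$, and \eqref{eq:inverse} shows that $v_k\to0$ uniformly. \qed

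\subsection{Derivation of the Weak Continuity of the Current}\label{app:weak}

We prove Proposition \ref{prop:weak}. Let $\chi\in C_c^\infty(U)$ be non-negative and equal to one on the supports of the $\phi_k$. We regard the $\phi_k$ as periodic, using a cube that contains $\supp\chi$ in its interior.

\emph{Step 1: reduction to uniform convergence.} On this torus, put $f_k=\Delta^{-1}(\nabla\cdot\phi_k)$ and $\psi_k=\phi_k-\nabla f_k$. Then $\Delta\psi_k=2\nabla\cdot W\phi_k$. By the Calder\'on--Zygmund inequality, $f_k$ and $\psi_k$ are bounded in $W^{1,n+1}$. They tend to zero as distributions, and hence uniformly. By \eqref{eq:gauge} we may replace $\phi_k$ with
\[
\phi_k-\nabla(\chi f_k)=\chi\psi_k-f_k\nabla\chi,
\]
which has the same curl. After multiplying by a constant and choosing $\chi$ and the cube again, we may therefore assume that $\phi_k\to0$ uniformly and $\|W\phi_k\|\le1$.

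\emph{Step 2: matrices adapted to the noise.} Write $aP=\alpha\nu$, where $\nu=(\tr a)P$ and $\alpha(x)\in\mathcal D$. For $\alpha\in\mathcal D$ let $\kappa(\alpha)=\inf_{g\in\mathcal K}\alpha:g$, a number in $[0,h_n]$. For every symmetric $M$ we have $M-\Lambda(M)I\in\mathcal K$, so
\begin{equation}\label{eq:kappa}
\alpha:M\ge\kappa(\alpha)+\Lambda(M).
\end{equation}

The infimum defining $\kappa$ is unchanged if we restrict it to supported matrices. Indeed, for $\varepsilon>0$ the function $g\mapsto(\alpha+\varepsilon I):g$ attains its minimum on $\mathcal K$, since $\mathcal K$ is a closed subset of the positive semi-definite cone. A minimiser $g_\varepsilon$ is supported, and $\alpha:g_\varepsilon\le\alpha:g+\varepsilon\tr g$ for every $g\in\mathcal K$.

Let $(g_j)$ be a dense sequence in the set of supported matrices. Then $\min_{j\le N}\alpha:g_j$ decreases boundedly to $\kappa(\alpha)$ as $N\to\infty$. Fix $\eta>0$ and take $N$ large. Partition $U$ into Borel sets according to a minimising index, and approximate their indicator functions in $L^1(\chi\nu)$ by a smooth partition of unity. Multiplying by $\chi$, we obtain non-negative $\theta_1,\dots,\theta_N\in C_c^\infty(U)$ with
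\[
\sum_j\theta_j=\chi,\qquad\sum_j\int\theta_j\big(\alpha:g_j-\kappa(\alpha)\big)\diff\nu\le\eta .
\]

\emph{Step 3: the estimate.} Fix $\tau\in(0,1)$. Apply Lemma \ref{lem:small} to $g_j$ and the sequence $\tau\phi_k$. We obtain functions $u_{jk}$ that tend to zero in $C^1$ as $k\to\infty$. By Lemma \ref{lem:Lambda}(ii),
\[
\Lambda(g_j+\tau E\phi_k+D^2u_{jk})\ge-h_n\tau^2-1/k .
\]
Put $u_k=\sum_j\theta_ju_{jk}\in C_c^\infty(U)$. In $\J(\tau\phi_k+\nabla u_k)$, the drift term tends to zero, and so do the terms containing derivatives of the $\theta_j$. Thus \eqref{eq:gauge} and \eqref{eq:kappa} give
\begin{align*}
\tau\J(\phi_k)&=\sum_j\int\theta_j\,\alpha:(\tau E\phi_k+D^2u_{jk})\diff\nu+o(1)\\
&\ge-\eta-h_n\tau^2\int\chi\diff\nu+o(1).
\end{align*}
Let $k\to\infty$ and then $\eta\to0$. Divide by $\tau$ and let $\tau\to0$. We find $\liminf_k\J(\phi_k)\ge0$. The same argument applies to $-\phi_k$. \qed

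\subsection{Proof of Theorem \ref{thm:euclid}}\label{app:euclid}

In this proof $C$ and $c$ denote positive absolute constants. The cut-off functions are radial with fixed profiles, so their gradients and the operator norms of their Hessians are bounded independently of $n$.

\emph{Step 1: the radial gauge.} The functions $a$ and $(1+|x|)b$ are $P$-integrable. Hence \eqref{eq:current} makes sense for every smooth $\phi$ with bounded gradient. Cutting off at large radii and using dominated convergence, we see that $\J(\nabla f)=0$ for every smooth $f$ with bounded Hessian. The choice $f=|x|^2/2$ gives
\begin{equation}\label{eq:trace}
\int\tr a\diff P=-\int x\cdot b\diff P\le\int|x||b|\diff P .
\end{equation}

Let $\phi\in C_c^\infty$ satisfy $N_0(\phi)\le1$. The function $f(x)=\int_0^1\phi(tx)\cdot x\diff t$ is smooth, and is homogeneous of degree zero outside a ball. So its Hessian is bounded. The field
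\[
\hat\phi(x)=\phi(x)-\nabla f(x)=\int_0^12t\,W\phi(tx)\,x\diff t
\]
satisfies $\J(\hat\phi)=\J(\phi)$, $W\hat\phi=W\phi$, $|\hat\phi(x)|\le|x|$ and $E\hat\phi(0)=0$.

Let $\chi_j(x)=\chi(2^{-j}x)$, $j\in\mathbb Z$, be a partition of unity on $\R^n\setminus\{0\}$, with $\chi$ supported in $\{\frac12\le|x|\le2\}$. Dominated convergence gives $\J(\phi)=\sum_j\J(\chi_j\hat\phi)$. An atom of $P$ at the origin does not contribute, because $\hat\phi$ and $E\hat\phi$ vanish there.

\emph{Step 2: one annulus.} We claim that
\begin{equation}\label{eq:annulus}
|\J(\chi_j\hat\phi)|\le C\sqrt n\int_{2^{j-2}\le|x|\le2^{j+2}}(\tr a+|x||b|)\diff P .
\end{equation}
By scaling we may assume $j=0$. For a suitable $c$, the field $\psi=c\chi\hat\phi$ satisfies $|\psi|\le1$ and $\|W\psi\|\le\frac12$.

Periodising $\psi$ along a cubic lattice would lose a power of $n$, because the cube has diameter of order $\sqrt n$. We use a net instead. Take a maximal $8$-separated subset of the torus $\R^n/(16\mathbb Z)^n$, and let $Z$ be its lift to $\R^n$. Distinct points of $Z$ are at distance at least $8$, and every point of $\R^n$ is within distance $8$ of $Z$.

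The terms of the periodic field $\Psi=\sum_{z\in Z}\psi(\cdot-z)$ have disjoint supports. Corollary \ref{cor:gauge} gives a periodic $u$ with $E\Psi+D^2u\ge-2\sqrt n\,I$. Normalise $u$ so that $\max u=u(x_*)=0$. After translating $Z$ and $u$, we may assume that $0\in Z$ and $|x_*|\le8$. Then $\Psi=\psi$ on the ball $\{|x|\le4\}$.

Applying \eqref{eq:support} at $x_*$ gives $-C\sqrt n\le u\le0$ on this ball. Applying it at a point $x$ of the ball, with $y$ the unit vector in the direction of $\nabla u(x)$, gives $|\nabla u(x)|\le C\sqrt n$.

Let $0\le\theta\le1$ be a cut-off equal to one on $\supp\chi$ and supported in $\{\frac14\le|x|\le4\}$. The field $v=\psi+\nabla(\theta u)$ is supported in this annulus, satisfies $|v|\le C\sqrt n$, and has
\[
Ev=\theta(E\psi+D^2u)+2(\nabla\theta\otimes\nabla u)^s+uD^2\theta\ge-C\sqrt n\,I .
\]
Since $a\ge0$ and $\J(\psi)=\J(v)$, this gives the lower bound in \eqref{eq:annulus}. Replacing $\phi$ with $-\phi$ gives the upper bound.

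\emph{Step 3: the potential.} Summing \eqref{eq:annulus} over $j$ and using \eqref{eq:trace}, we get
\[
N_0^*(\J)\le C\sqrt n\int|x||b|\diff P.
\]
Now let $N_0(\psi_k)\le\frac12$ and $\varepsilon_k\to0$, and put $\phi_k=\psi_k-\psi_k*\omega_{\varepsilon_k}$. Then $N_0(\phi_k)\le1$ and $W\phi_k\to0$ weak-$*$ in $L^\infty$. The integral formula for $\hat\phi_k$ shows that $\hat\phi_k\to0$ as distributions. By Proposition \ref{prop:weak}, $\J(\chi_j\hat\phi_k)\to0$ for each $j$. The bounds \eqref{eq:annulus} are summable and independent of $k$, so $\J(\phi_k)\to0$.

Thus $N_0^*(\J-\J_\varepsilon)\to0$, and Lemma \ref{lem:rep} provides $Q$. For the last assertion of the theorem, take $\A=Q/\rho$. \qed

\subsection{Derivation of the Gaussian Lower Bound}\label{app:lower}

A \emph{perturbation} in a bounded open set $U$ is a pair $(\Sigma,\phi)$ of smooth fields with compact support in $U$, where $\Sigma$ is symmetric and $\partial_i\partial_j\Sigma_{ij}=0$. Its \emph{gain} is $\int\Sigma:\nabla\phi\diff x$. Testing against quadratic polynomials shows that $\Sigma$ has integral zero, as does $\nabla\phi$. So if we add a second perturbation inside an open set on which $(\Sigma,\nabla\phi)$ is constant, the gains add.

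Let $S$ be positive semi-definite, let $W$ be antisymmetric with $\|W\|_*\le2$, and let $y\ge0$. We say that $(S,W)$ \emph{yields} $y$ if, for every $\eta>0$, there is a perturbation in the open unit cube with
\[
S+\Sigma\ge-\eta I,\qquad\|W+W\phi\|_*\le2+\eta,\qquad\int\Sigma:\nabla\phi\diff x\ge y-\eta .
\]
By rescaling and packing cubes, there is then such a perturbation in every bounded open $U$, with gain at least $(y-\eta)|U|$. Also, $(tS,W)$ yields $ty$ for every $t>0$.

\emph{Step 1: laminates.} Let $\theta\in(0,1)$, let $\xi$ be a unit vector, let $\zeta\in\R^n$, and let $D$ be symmetric with $\xi\cdot D\xi=0$. We claim that there are perturbations in the unit cube with the following two properties.
\begin{itemize}
\item The pair $(\Sigma,\nabla\phi)$ stays arbitrarily close to the segment of all $t(D,\zeta\otimes\xi)$ with $-\theta\le t\le1-\theta$.
\item It equals the endpoints $t=1-\theta$ and $t=-\theta$ on open sets of measure arbitrarily close to $\theta$ and $1-\theta$ respectively.
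\end{itemize}

To see this, let $q$ be a smooth periodic function on $\R$ with $-\theta\le q'\le1-\theta$, such that $q'$ takes one of these two extreme values outside a small part of each period. Let $0\le\chi\le1$ be a cut-off equal to one on most of the cube. Put $f=\varepsilon\chi(x)q(\xi\cdot x/\varepsilon)$, so that $\nabla f=\chi q'\xi+O(\varepsilon)$, with no error in the interior of $\{\chi=1\}$. The matrix $M=D-D\xi\otimes\xi+\xi\otimes D\xi$ satisfies $M\xi=0$ and $M^s=D$. The field
\[
N=(\xi\cdot\nabla f)M-(M\nabla f)\otimes\xi
\]
has $\nabla\cdot N=0$. The pair $\Sigma=N^s$, $\phi=f\zeta$ has the required properties for small $\varepsilon$.

\emph{Step 2: induction.} We show, by downward induction on $k$, that for orthonormal vectors $v,e_{k+1},\dots,e_n$ the pair $(S,0)$ with
\[
S=k\,v\otimes v+\sum_{j>k}e_j\otimes e_j\qquad\text{yields}\qquad y_k=2\sum_{j=k}^{n-1}\sqrt j .
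\]
This is trivial for $k=n$. Assume it for $k+1$. Write $e=e_{k+1}$ and $v_\pm=(\sqrt k\,v\pm e)/\sqrt{k+1}$, and put
\[
S_\pm=(k+1)\,v_\pm\otimes v_\pm+\sum_{j>k+1}e_j\otimes e_j,\qquad W_\pm=\pm(v\otimes e-e\otimes v).
\]

We first show that $(S_\pm,W_\pm)$ yields $y_{k+1}$, by concentrating the noise on thin layers on which the curl is reset to zero. Let $\xi$ be a unit vector in the span of $v$ and $e$ that is orthogonal to $v_\pm$. Then $S_\pm\xi=0$, and there is a multiple $\zeta$ of $v_\pm$ with $(\zeta\otimes\xi)^a=-W_\pm/(1-\theta)$. Apply Step 1 with $D=S_\pm/\theta$. Along the segment, the perturbed pair is
\[
\Big(\big(1+\tfrac t\theta\big)S_\pm,\ \big(1-\tfrac t{1-\theta}\big)W_\pm\Big).
\]
The first entry is positive semi-definite, and the second has trace norm at most $2/(1-\theta)$. The gain of this laminate is arbitrarily close to zero, because $D\xi=0$. On an open set of measure close to $\theta$, the pair equals $(S_\pm/\theta,0)$, which yields $y_{k+1}/\theta$ by the induction hypothesis. We take $\theta$ small and insert the corresponding perturbation in that set. This proves the assertion.

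Next apply Step 1 to $(S,0)$, with
\[
\theta=\tfrac12,\qquad\xi=e,\qquad\zeta=4v,\qquad D=2\sqrt k\,(v\otimes e+e\otimes v).
\]
The perturbed pairs at the two endpoints are $(S_\pm,W_\pm)$, and the constraints hold along the segment by convexity. The gain is arbitrarily close to $\frac14\zeta\cdot D\xi=2\sqrt k$. Inserting the perturbations for $(S_\pm,W_\pm)$ shows that $(S,0)$ yields $2\sqrt k+y_{k+1}=y_k$. This completes the induction. In particular $(I,0)$ yields $y_1$.

\emph{Step 3: the Gaussian.} Let $\rho$ be the standard Gaussian density. Choose finitely many disjoint open cubes $U_j$ and constants $0<\rho_j<\inf_{U_j}\rho$, with $\sum_j\rho_j|U_j|$ close to $1$. Insert in each $U_j$ a perturbation for $(\rho_jI,0)$. For any $\eta>0$ we obtain in this way a perturbation $(\Sigma,\phi)$ with
\[
\rho I+\Sigma>0,\qquad\|W\phi\|_*\le2+\eta,\qquad\int\Sigma:\nabla\phi\diff x\ge y_1-\eta .
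\]

Put $a=I+\Sigma/\rho$. The operator $\Delta-x\cdot\nabla$ has zero current, so $\J(\psi)=\int\Sigma:\nabla\psi\diff x$ for all test fields $\psi$. In particular $\gen^*P=0$. Every potential $Q$ satisfies
\[
y_1-\eta\le\J(\phi)=-\int Q:W\phi\diff x\le(2+\eta)\int\|Q\|\diff x .
\]
Finally, $\int|x||b|\diff P=n$, and $y_1/2=\sum_{j<n}\sqrt j>n^{3/2}/3$. The last inequality is immediate for $n=2$, and for $n\ge3$ it follows from $\sum_{j<n}\sqrt j\ge\frac23(n-1)^{3/2}$. Taking $\eta$ small proves Theorem \ref{thm:lower}. \qed

\end{document}
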